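\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\ind}{ind}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}

\title[Two finiteness criteria for (skew-)gentle algebras]{Short proofs of the criteria for $\tau$-tilting finiteness and silting-discreteness of (skew-)gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Chang, Jin, Schroll and Wang on finiteness conditions for gentle and skew-gentle algebras. The first states that a $\tau$-tilting finite skew-gentle algebra is representation-finite. We deduce it from the vanishing of the Euler form on a two-term complex attached to an arbitrary band. The second states that a homologically smooth and proper graded gentle algebra is silting-discrete precisely when its surface has genus zero and contains no simple closed curve of winding number zero. We prove one direction by iterating a Dehn twist and the other by resolving the crossings of a band. Neither proof requires a reduction to minimal bands.
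\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\tau$-tilting modules of \cite{AIR14} and the silting objects of \cite{AI12} each come with a finiteness condition. An algebra is $\tau$-tilting finite if it has finitely many basic $\tau$-tilting modules \cite{DIJ19}. A triangulated category is silting-discrete if all intervals in its poset of silting objects are finite \cite{Aih13}. Both conditions are hard to decide in general. Chang, Jin, Schroll and Wang \cite{CJSW} decided the first for skew-gentle algebras and the second for graded gentle algebras. The purpose of this paper is to give simpler proofs of these two results.

The first result extends a theorem of Plamondon \cite{P19} on gentle algebras. It was obtained independently by Garcia and Lavou\'e \cite{GL26} over fields of characteristic different from two.

\begin{theorem}[{\cite[Theorem 1.1]{CJSW}}]\label{thm:A}
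For a finite-dimensional skew-gentle algebra $A$, the following are equivalent.
\begin{enumerate}
\item $A$ is $\tau$-tilting finite.
\item $A$ is representation-finite.
\item $A$ has no band.
\end{enumerate}
\end{theorem}

The proofs in \cite{CJSW} and \cite{GL26} both rely on \cite{P19} and follow its plan. They shorten a band to a minimal one, list the possible shapes of a minimal band, and treat each shape separately, constructing families of bricks where necessary. We work with an arbitrary band instead. It defines an injective map between projective modules whose class is isotropic for the Euler form, and a general position argument shows that a $\tau$-tilting finite algebra admits no such map. The argument does not distinguish between gentle and skew-gentle algebras, so it also reproves Plamondon's theorem.

The second result is stated in terms of the surface model of \cite{HKK17,LP20,OPS18}.

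\begin{theorem}[{\cite[Theorem 1.2]{CJSW}}]\label{thm:B}
Let $A$ be a homologically smooth and proper graded gentle algebra with surface model $(S,\eta,\Delta)$. Let $\partial_1,\dots,\partial_b$ be the boundary components of $S$, and put $m_j=\omega_\eta(\partial_j)+2$. The following are equivalent.
\begin{enumerate}
\item $\per(A)$ is silting-discrete.
\item $S$ has genus $0$, and $\omega_\eta(\ell)\ne0$ for every simple closed curve $\ell$.
\item $S$ has genus $0$, and $\sum_{j\in J}m_j\neq\frac12\sum_{j=1}^b m_j$ for every $J\subseteq\{1,\dots,b\}$.
\end{enumerate}
\end{theorem}

In \cite{CJSW}, the necessity of (2) is proved separately in genus zero, genus one and higher genus. That proof uses the completion of presilting objects \cite{AM17}, the determination of the graded gentle algebras for which completion is always possible \cite{JSW23}, and the classification of line fields up to diffeomorphism \cite{LP20}. The sufficiency is proved by drawing each shape of minimal band on the surface. None of these steps is needed here. We make three observations.
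\begin{itemize}
\item A surface of positive genus always contains a simple closed curve of winding number zero. So the genus condition in (2) is redundant.
\item The powers of the Dehn twist about such a curve move a silting object through infinitely many silting objects in a single interval.
\item Resolving the crossings of any band of degree zero produces such a curve.
\end{itemize}
The paper \cite{CJSW} also gives necessary conditions for the silting-discreteness of graded skew-gentle algebras. We do not treat those.

Several of our ingredients have precedents. The general position argument is a simple use of the general presentations of Derksen and Fei \cite{DF15}. Mousavand and Paquette \cite{MP23} used the quadratic form of the Cartan matrix to find $g$-vectors outside the $\tau$-tilting fan of certain minimal brick-infinite algebras. Formula \eqref{eq:threads} is a case of the description of the symmetrized Cartan matrix of a gentle algebra by Jim\'enez Gonz\'alez and Mr\'oz \cite{JM24}. Reading the bands of a skew-gentle algebra in an associated gentle quiver is also the starting point of \cite{GL26}. Lemma~\ref{lem:genus} is a well-known consequence of the behaviour of winding numbers under Dehn twists, see \cite{HJ89,LP20}. Rebuilding a curve from its weights is standard in the theory of train tracks \cite{PH92}. The computation in Corollary~\ref{cor:numerical} is that of \cite{CJSW}.

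Section~\ref{sec:prelim} fixes notation and states the results that we quote. Theorem~\ref{thm:A} is proved in Section~\ref{sec:tau} and Theorem~\ref{thm:B} in Section~\ref{sec:silt}.

\section{Preliminaries}\label{sec:prelim}

We work over an algebraically closed field $\Bbbk$. Modules are right modules, and paths are composed from left to right.

\subsection{$\tau$-tilting finiteness}

Let $\Lambda$ be a finite-dimensional algebra. A module $M$ is \emph{$\tau$-tilting} if $\Hom_\Lambda(M,\tau M)=0$ and $M$ has as many non-isomorphic indecomposable summands as $\Lambda$. The algebra is \emph{$\tau$-tilting finite} if it has finitely many basic $\tau$-tilting modules up to isomorphism. A representation-finite algebra is clearly $\tau$-tilting finite.

A complex $U=(U_1\to U_0)$ of finitely generated projective modules is \emph{presilting} if $\Hom(U,U[1])=0$ in the homotopy category. Its \emph{class} is $[U_0]-[U_1]\in K_0(\proj\Lambda)$. We use the completeness of the $g$-vector fan in the following form.

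\begin{proposition}[\cite{DIJ19}; see {\cite[Proposition 4.8]{Asa21}}]\label{prop:fan}
If $\Lambda$ is $\tau$-tilting finite, then every element of $K_0(\proj\Lambda)$ is the class of a two-term presilting complex.
\end{proposition}

The references state that the cones spanned by the summands of two-term silting complexes cover $K_0(\proj\Lambda)\otimes\R$. This gives the form above, because the indecomposable summands of a basic silting complex yield a $\Z$-basis \cite[Theorem 2.27]{AI12}.

The \emph{Euler form} is the bilinear form on $K_0(\proj\Lambda)$ with $\chi([P],[P'])=\dim\Hom_\Lambda(P,P')$. If $U$ is a two-term complex of class $\theta$, then
\begin{equation}\label{eq:euler}
\chi(\theta,\theta)=\sum_{j}(-1)^j\dim\Hom(U,U[j]).
\end{equation}

\subsection{Silting-discreteness}

Let $\T$ be a Hom-finite Krull--Schmidt triangulated category. Write $P\ge P'$ if $\Hom_\T(P,P'[j])=0$ for all $j>0$. An object $P$ is \emph{silting} if $P\geq P$ and $P$ generates $\T$ as a thick subcategory. We call $\T$ \emph{silting-discrete} if it has a silting object and, for all silting objects $P\ge P'$, there are up to isomorphism finitely many basic silting objects $P''$ with $P\ge P''\ge P'$.

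\begin{proposition}[{\cite[Theorem 2.4]{AM17}}, with {\cite[Section 2]{DIJ19}}]\label{prop:AM}
If $\T$ has a silting object and $\End_\T(P)$ is $\tau$-tilting finite for every basic silting object $P$, then $\T$ is silting-discrete.
\end{proposition}

\subsection{Skew-gentle algebras and their bands}

A \emph{gentle pair} $(Q,R)$ consists of a finite quiver $Q$ and a set $R$ of paths of length two, called \emph{relations}, with the following properties.
\begin{itemize}
\item At most two arrows start, and at most two end, at each vertex.
\item Among the paths of length two with a given first arrow, at most one lies in $R$ and at most one does not. The same holds for a given last arrow.
\end{itemize}

\begin{definition}[\cite{GP99}]
Let $(Q,R)$ be a gentle pair, and choose a set of loops $\epsilon$ with $\epsilon^2\in R$, called \emph{special}. The associated \emph{skew-gentle algebra} $A$ is the quotient of $\Bbbk Q$ by the elements $\epsilon^2-\epsilon$, for $\epsilon$ special, and by the remaining elements of $R$. It is \emph{gentle} if no loop is special.
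\end{definition}

This is equivalent to the definition in \cite{CJSW}. We always assume that $A$ is finite-dimensional.

A path is \emph{permitted} if it contains no element of $R$. The permitted paths form a basis of $A$, since $\epsilon^2$ is the only relation involving a special loop $\epsilon$. If the concatenation of two permitted paths is not permitted, then their product in $A$ is either zero or a shorter permitted path, obtained by replacing $\epsilon\epsilon$ with $\epsilon$. In particular, if $p$ is a nontrivial permitted path, then every element of $pA$ is a linear combination of permitted paths with the same first arrow as $p$.

A \emph{letter} is an arrow or the formal inverse of an arrow. A \emph{string} is a walk in $Q$ in which no two consecutive letters are inverse to each other, form a relation, or form the inverse of a relation. A \emph{band} is a closed walk of positive length all of whose powers are strings. In \cite{CB89,CJSW}, the letters $\epsilon$ and $\epsilon^{-1}$ of a special loop are merged into a single letter $\epsilon^*$. Merging turns a band in our sense into a periodic word in theirs, and replacing $\epsilon^*$ with $\epsilon$ does the converse. So $A$ has a band in our sense if and only if it has a symmetric or asymmetric band in theirs.

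\begin{proposition}[\cite{BR87,CB89}]\label{prop:noband}
A skew-gentle algebra without bands is representation-finite.
\end{proposition}

Indeed, by the cited classification, every indecomposable module comes from a string or a band, and each string gives finitely many. If there is no band, then no string repeats a letter, so there are finitely many strings.

\subsection{Graded gentle algebras and their surface models}\label{sec:surface}

A \emph{graded gentle algebra} is a gentle algebra with an integer degree assigned to each arrow, regarded as a dg algebra with zero differential. We consider connected, homologically smooth and proper ones. For these, $\per(A)$ is Hom-finite and Krull--Schmidt.

Let $S$ be a compact connected oriented surface with nonempty boundary and a line field $\eta$. Each boundary component carries a nonempty alternating set of marked $\circ$-points and $\bullet$-points. A \emph{phase} of a tangent line is a real number $\varphi$ such that an anticlockwise rotation by $\pi\varphi$ takes $\eta$ to that line. Phases are unique up to adding integers. The \emph{winding number} $\omega_\eta(\ell)$ of an oriented closed immersed curve is the increase of a continuously chosen phase of its tangent line after one circuit. Let $S'\subseteq S$ be a connected subsurface of genus $g'$ with $b'$ boundary curves, oriented so that $S'$ lies on their left. The Poincar\'e--Hopf formula reads
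\begin{equation}\label{eq:PH}
\sum_{c\subseteq\partial S'}\omega_\eta(c)=4-4g'-2b'.
\end{equation}

An \emph{arc} is a non-contractible curve between $\circ$-points that is embedded, except that its ends may coincide. A \emph{grading} of an arc $\gamma$ is a continuous choice $\varphi_\gamma$ of a phase of its tangent line. Gradings are carried along by isotopies. If two graded curves meet transversally at $z$, we put
\[
\ind_z(\gamma,\delta)=\lceil\varphi_\delta(z)-\varphi_\gamma(z)\rceil .
\]

An \emph{admissible dissection} $\Gamma$ is a set of arcs with disjoint interiors that cut $S$ into polygons, each containing exactly one $\bullet$-point. Its \emph{dual} $\Gamma^*$ consists of one curve between $\bullet$-points for each arc of $\Gamma$, crossing that arc once and no other. When the arcs are graded, $\Gamma$ defines a graded gentle algebra $A(\Gamma)$ as follows.
\begin{itemize}
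\item The vertices are the arcs.
\item The arrows $\gamma\to\delta$ are the \emph{corners}, that is, the clockwise angles from $\gamma$ to the next arc $\delta$ at a $\circ$-point $z$. Such a corner has degree $\ind_z(\gamma,\delta)$.
\item Each side of an arc touches at most one incoming and one outgoing corner. The relations are the products of such pairs.
\end{itemize}
A corner has degree zero exactly when rotating the tangent line of $\gamma$ through the corner carries $\varphi_\gamma$ continuously to $\varphi_\delta$.

Every algebra $A$ under consideration is of the form $A(\Delta)$ for a \emph{surface model} $(S,\eta,\Delta)$, see \cite{LP20,OPS18}. We use the following standard properties of the model.
\begin{enumerate}
\item[(S1)] \cite[Sections 3 and 4]{HKK17}, \cite{LP20}. The isotopy class of a graded arc $\gamma$ determines an indecomposable object $X(\gamma)\in\per(A)$, and isomorphic objects come from homotopic arcs. For a graded admissible dissection $\Gamma$, the object $X(\Gamma)=\bigoplus_{\gamma\in\Gamma}X(\gamma)$ generates $\per(A)$, and its graded endomorphism algebra is $A(\Gamma)$.
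\item[(S2)] \cite[Section 4]{HKK17}, \cite[Section 2]{OPS18}. The curves $\delta_i^*\in\Delta^*$ have gradings with the following property. If $\gamma$ is transverse to $\Delta^*$ and forms no bigon with it, then $X(\gamma)$ is an iterated extension of the objects $e_iA[\ind_z(\delta_i^*,\gamma)]$, one for each crossing $z$ of $\gamma$ with a curve $\delta_i^*$.
\item[(S3)] \cite[Proposition 4.5]{JSW23}; see \cite[Theorem 3.2]{APS19} for the ungraded case. Every basic silting object of $\per(A)$ is isomorphic to $X(\Gamma)$ for some graded admissible dissection $\Gamma$.
\end{enumerate}
Property (S2) is just the construction of $X(\gamma)$ as a string complex. Sign conventions vary between the references, but this does not affect our arguments.

In \cite{CJSW}, the existence of a silting object is a standing hypothesis. It holds automatically when $S$ has genus zero \cite[Corollary 1.3]{JSW23}, so we may omit it from Theorem~\ref{thm:B}.

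\section{$\tau$-tilting finiteness of skew-gentle algebras}\label{sec:tau}

We begin with a necessary condition for the $\tau$-tilting finiteness of an arbitrary finite-dimensional algebra.

\begin{lemma}\label{lem:positive}
Let $\Lambda$ be $\tau$-tilting finite, and let $f\colon P_1\to P_0$ be an injective, non-surjective map between finitely generated projective modules. Then $\theta=[P_0]-[P_1]$ satisfies $\chi(\theta,\theta)>0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:fan}, there is a presilting complex $d\colon U_1\to U_0$ of class $\theta$. Put $V_1=P_1\oplus U_1$ and $V_0=P_0\oplus U_1\cong P_1\oplus U_0$, and consider the affine space $\Hom_\Lambda(V_1,V_0)$.

The injective maps form a Zariski open subset, which contains $f\oplus1$. The presilting maps $h$ also form an open subset, being those for which the linear map
\[
\End(V_0)\oplus\End(V_1)\to\Hom(V_1,V_0),\qquad(s,t)\mapsto sh+ht,
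\]
is surjective. This subset contains $1\oplus d$. Hence some $h$ is both injective and presilting.

The complex $h$ has class $\theta$ and is a projective resolution of a module $N$, with $\dim N=\dim P_0-\dim P_1>0$. Only the term $j=0$ of \eqref{eq:euler} is nonzero, so $\chi(\theta,\theta)=\dim\End_\Lambda(N)>0$.
\end{proof}

Now let $A$ be a skew-gentle algebra with a band. Since $A$ is finite-dimensional, the band contains both direct and inverse letters. After a rotation, it therefore has the form
\[
p_1^{-1}q_1\,p_2^{-1}q_2\cdots p_r^{-1}q_r,
\]
where the $p_i$ and $q_i$ are nontrivial permitted paths and indices are read modulo $r$. The paths $p_i$ and $q_i$ start at a common vertex $a_i$, with different first arrows. The paths $q_i$ and $p_{i+1}$ end at a common vertex $b_i$, with different last arrows. Define
\[
f\colon P_1=\bigoplus_{i=1}^re_{b_i}A\longrightarrow P_0=\bigoplus_{i=1}^re_{a_i}A,\qquad (x_i)_i\longmapsto(q_ix_i-p_ix_{i-1})_i .
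\]

\begin{lemma}\label{lem:injective}
The map $f$ is injective and not surjective.
\end{lemma}

\begin{proof}
It is not surjective, because its image involves only nontrivial paths.

Suppose that $q_ix_i=p_ix_{i-1}$ for all $i$. The two sides involve basis paths with different first arrows, so both vanish. Thus $q_ix_i=0=p_{i+1}x_i$ for all $i$. Assume that $x_i\ne0$, and let $u$ be a longest basis path occurring in $x_i$. Since $q_i$ and $p_{i+1}$ have different last arrows, at least one of the concatenations $q_iu$ and $p_{i+1}u$ is permitted, say $q_iu$. For any other basis path $u'$ occurring in $x_i$, the product $q_iu'$ is zero, or a concatenation different from $q_iu$, or a path shorter than $q_iu$. So $q_iu$ does not cancel in $q_ix_i$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:isotropic}
The class $\theta=[P_0]-[P_1]$ satisfies $\chi(\theta,\theta)=0$.
\end{lemma}

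\begin{proof}
For vertices $x$ and $y$, put
\[
(x,y)=\chi([e_xA],[e_yA])+\chi([e_yA],[e_xA]).
\]
This is the number of permitted paths from $x$ to $y$ plus the number from $y$ to $x$. Every nontrivial permitted path $p$ extends uniquely to a maximal permitted path. Let $v_y(p)$ be the number of times this maximal path visits $y$, its ends included.

Let $p$ and $q$ be nontrivial permitted paths that start at $x$ with different first arrows. We claim that
\begin{equation}\label{eq:threads}
(x,y)=v_y(p)+v_y(q).
\end{equation}
A nontrivial permitted path starting at $x$ shares its first arrow with exactly one of $p,q$. A nontrivial permitted path ending at $x$ remains permitted when followed by exactly one of $p,q$. So the nontrivial permitted paths from $x$ to $y$ correspond to the visits to $y$ that the two maximal paths make after the start of $p$ or $q$. Those from $y$ to $x$ correspond to the visits made before. If $y=x$, the two starting positions account for the trivial path, which is counted twice. This proves \eqref{eq:threads}. Dually, it holds if $p$ and $q$ end at $x$ with different last arrows.

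For every vertex $y$, we obtain
\[
\sum_i(a_i,y)=\sum_i\bigl(v_y(p_i)+v_y(q_i)\bigr)=\sum_i\bigl(v_y(p_{i+1})+v_y(q_i)\bigr)=\sum_i(b_i,y).
\]
That is, $\chi(\theta,[e_yA])+\chi([e_yA],\theta)=0$. As $\theta$ is a linear combination of the classes $[e_yA]$, it follows that $2\chi(\theta,\theta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:noband} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is clear. If $A$ has a band, then Lemmas~\ref{lem:injective} and~\ref{lem:isotropic} provide a map that violates the conclusion of Lemma~\ref{lem:positive}. This gives (1)$\Rightarrow$(3).
\end{proof}

\section{Silting-discreteness of graded gentle algebras}\label{sec:silt}

In this section, $A$ is a homologically smooth and proper graded gentle algebra with surface model $(S,\eta,\Delta)$. We first prove the equivalence of (1) and (2) in Theorem~\ref{thm:B}, in the following form.

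\begin{theorem}\label{thm:curve}
The category $\per(A)$ is silting-discrete if and only if no simple closed curve on $S$ has winding number zero. In that case, $S$ has genus zero.
\end{theorem}

\subsection{The necessary part of Theorem~\ref{thm:curve}}

The assertion about the genus comes from the Euclidean algorithm.

\begin{lemma}\label{lem:genus}
If $S$ has positive genus, then some simple closed curve has winding number zero.
\end{lemma}

\begin{proof}
Among the pairs $s,t$ of simple closed curves that cross exactly once, choose one with $|\omega_\eta(s)|+|\omega_\eta(t)|$ minimal. Suppose that $0<|\omega_\eta(s)|\le|\omega_\eta(t)|$, and orient the curves so that their winding numbers have opposite signs. Smoothing the crossing according to the orientations gives a simple closed curve $t'$ with $\omega_\eta(t')=\omega_\eta(s)+\omega_\eta(t)$. After an isotopy, $t'$ crosses $s$ exactly once. Since $|\omega_\eta(t')|<|\omega_\eta(t)|$, this contradicts minimality.
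\end{proof}

\begin{lemma}\label{lem:twist}
If a simple closed curve $\ell$ has winding number zero, then $\per(A)$ is not silting-discrete.
\end{lemma}

\begin{proof}
We may assume that there is a silting object, and write it as $X(\Gamma)$ by (S3). Choose an annular neighbourhood $N=\R/\Z\times[0,1]$ of $\ell$ in the interior of $S$. A line field on $N$ is determined up to homotopy by the winding number of $\ell$. After a homotopy of $\eta$, along which we carry all gradings, we may thus assume that $\eta$ is tangent to the circles $\R/\Z\times\{y\}$. Let $T$ be the Dehn twist that is the identity outside $N$ and is given on $N$ by
\[
T(x,y)=(x+h(y),y),
\]
where $h$ is smooth, equal to $0$ near $0$ and equal to $1$ near $1$.

Every power $T^n$ preserves $\eta$ and the orientation. Its differential therefore acts on tangent lines, parametrized by their phases in $\R/\Z$, by orientation-preserving homeomorphisms that fix $0$. Lift these to the homeomorphisms of $\R$ that fix every integer. The lifts move each number by less than $1$, and they are the identity outside $N$. They turn the gradings of $\Gamma$ into gradings of $\Gamma_n=T^n\Gamma$ with two properties:
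\begin{itemize}
\item $A(\Gamma_n)=A(\Gamma)$, since nothing changes near the marked points;
\item all phases of $\Gamma_n$ lie in an interval $(-C,C)$ that does not depend on $n$.
\end{itemize}
By the first property and (S1), each $P_n=X(\Gamma_n)$ is a basic silting object.

\emph{The objects $P_n$ lie in one interval.} Perturb an arc $\gamma\in\Gamma_n$ so that it is transverse to $\Delta^*$, keeping its phases in $(-C,C)$. As long as $\gamma$ forms a bigon with $\Delta^*$, push it across an innermost one. This removes two crossings and changes neither the other crossings nor the phases there. At the end, the phases of $\gamma$ at all crossings still lie in $(-C,C)$.

By (S2), there is thus a constant $D$ such that every $P_n$ is an iterated extension of objects $e_iA[d]$ with $|d|\le D$. As $A$ lives in finitely many degrees, there is a constant $L$ such that
\[
\Hom(P_0,P_n[j])=0=\Hom(P_n,P_0[j])\qquad\text{for all $n$ and all $j>L$.}
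\]
In other words, $P_0[-L]\ge P_n\ge P_0[L]$ for all $n$.

\emph{The objects $P_n$ are pairwise non-isomorphic.} If $P_m\cong P_n$ with $m\ne n$, then $T^{m-n}$ permutes the homotopy classes of the arcs of $\Gamma$, by (S1). Hence some nonzero power of $T$ fixes the class of each oriented arc. Since the arcs cut $S$ into discs, this power is isotopic to the identity relative to $\partial S$, by the Alexander method \cite[Section 2.3]{FM12}. However, $\ell$ does not bound a disc, by \eqref{eq:PH}. The Dehn twist about such a curve, whether boundary-parallel or not, has infinite order in the mapping class group relative to $\partial S$ \cite[Chapter 3]{FM12}. This is a contradiction.
\end{proof}

\subsection{The sufficient part of Theorem~\ref{thm:curve}}

For the converse, we turn an arbitrary band of degree zero into a simple closed curve.

\begin{lemma}\label{lem:resolve}
Let $\Gamma$ be a graded admissible dissection. If $A(\Gamma)$ has a band all of whose arrows have degree zero, then some simple closed curve on $S$ has winding number zero.
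\end{lemma}

\begin{proof}
Let $n_\alpha$ be the number of occurrences of $\alpha$ and $\alpha^{-1}$ in the band. In the polygons of $\Gamma$, draw $n_\alpha$ parallel segments that cut off the corner $\alpha$, close enough to the corner that all segments are disjoint.

Two consecutive letters of a string meet their common arc on opposite sides. Otherwise they would be inverse to each other, or form a relation or its inverse. Hence the two sides of an arc $\gamma$ receive the same number of ends of segments, namely the number of visits of the band to $\gamma$. Slide the ends along each arc, preserving their order, until they match. The result is a nonempty disjoint union of simple closed curves, which we make smooth and transverse to $\Gamma$. Let $\ell$ be one of them.

Each segment of $\ell$ cuts off a triangle whose apex is a corner of degree zero. Sweep out this triangle by a fan of curves running from the apex to the segment, transversally to the segment. The tangent lines at the far ends of these curves form a continuous family of lines $\xi$ along $\ell$. It is everywhere transverse to $\ell$, and it is tangent to $\Gamma$ where $\ell$ crosses $\Gamma$.

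Because the corner has degree zero, the grading of one side of the triangle extends continuously through the fan to the grading of the other side. So $\xi$ has a continuous phase $\varphi_\xi$ on all of $\ell$, which agrees with the gradings of $\Gamma$ at the crossings. The tangent line of $\ell$ has a unique phase in $(\varphi_\xi,\varphi_\xi+1)$, and this phase is also continuous on all of $\ell$. Therefore $\omega_\eta(\ell)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
The necessity is Lemma~\ref{lem:twist}. Conversely, suppose that no simple closed curve has winding number zero. Then $S$ has genus zero by Lemma~\ref{lem:genus}, so $\per(A)$ has silting objects.

Let $P$ be a basic one, and write $P=X(\Gamma)$ by (S3). By (S1), all arrows of $A(\Gamma)$ have degree at most zero, and $\End(P)$ is the gentle algebra generated by the vertices and the arrows of degree zero. By Lemma~\ref{lem:resolve}, this algebra has no band. It is therefore representation-finite by Proposition~\ref{prop:noband}, and hence $\tau$-tilting finite. By Proposition~\ref{prop:AM}, $\per(A)$ is silting-discrete.
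\end{proof}

The following numerical form of the criterion completes the proof of Theorem~\ref{thm:B}.

\begin{corollary}\label{cor:numerical}
The category $\per(A)$ is silting-discrete if and only if $S$ has genus zero and $\sum_{j\in J}m_j\ne\frac12\sum_{j=1}^bm_j$ for every $J\subseteq\{1,\dots,b\}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:curve}, we may assume that $S$ has genus zero. Then \eqref{eq:PH} gives $\sum_{j=1}^bm_j=4$. Every oriented simple closed curve $\ell$ separates $S$. Let $J$ be the set of indices of the boundary components to its left; every subset $J$ arises in this way. Applying \eqref{eq:PH} to the part of $S$ to the left of $\ell$ gives
\[
\omega_\eta(\ell)=2-\sum_{j\in J}m_j .
\]
The claim now follows from Theorem~\ref{thm:curve}.
\end{proof}

\begin{thebibliography}{CJSW}

\bibitem[AIR14]{AIR14} T. Adachi, O. Iyama and I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.

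\bibitem[Aih13]{Aih13} T. Aihara, \emph{Tilting-connected symmetric algebras}, Algebr. Represent. Theory 16 (2013), 873--894.

\bibitem[AI12]{AI12} T. Aihara and O. Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. (2) 85 (2012), 633--668.

\bibitem[AM17]{AM17} T. Aihara and Y. Mizuno, \emph{Classifying tilting complexes over preprojective algebras of Dynkin type}, Algebra Number Theory 11 (2017), 1287--1315.

\bibitem[APS19]{APS19} C. Amiot, P.-G. Plamondon and S. Schroll, \emph{A complete derived invariant for gentle algebras via winding numbers and Arf invariants}, arXiv:1904.02555.

\bibitem[Asa21]{Asa21} S. Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. 381 (2021); arXiv:1905.02180.

\bibitem[BR87]{BR87} M. C. R. Butler and C. M. Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra 15 (1987), 145--179.

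\bibitem[CJSW]{CJSW} W. Chang, H. Jin, S. Schroll and Q. Wang, \emph{On the $\tau$-tilting finiteness and silting-discreteness of graded (skew-) gentle algebras}, arXiv:2512.24316.

\bibitem[CB89]{CB89} W. Crawley-Boevey, \emph{Functorial filtrations II: clans and the Gelfand problem}, J. London Math. Soc. (2) 40 (1989), 9--30.

\bibitem[DIJ19]{DIJ19} L. Demonet, O. Iyama and G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019), 852--892.

\bibitem[DF15]{DF15} H. Derksen and J. Fei, \emph{General presentations of algebras}, Adv. Math. 278 (2015), 210--237.

\bibitem[FM12]{FM12} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[GL26]{GL26} M. Garcia and L. Lavou\'e, \emph{Brick-finite skew-gentle algebras are representation-finite}, arXiv:2601.01744.

\bibitem[GP99]{GP99} C. Geiss and J. A. de la Pe\~na, \emph{Auslander--Reiten components for clans}, Bol. Soc. Mat. Mexicana (3) 5 (1999), 307--326.

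\bibitem[HKK17]{HKK17} F. Haiden, L. Katzarkov and M. Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. Inst. Hautes \'Etudes Sci. 126 (2017), 247--318.

\bibitem[HJ89]{HJ89} S. Humphries and D. Johnson, \emph{A generalization of winding number functions on surfaces}, Proc. London Math. Soc. (3) 58 (1989), 366--386.

\bibitem[JM24]{JM24} J. A. Jim\'enez Gonz\'alez and A. Mr\'oz, \emph{A graph theoretic model for the derived categories of gentle algebras and their homological bilinear forms}, arXiv:2407.04817.

\bibitem[JSW23]{JSW23} H. Jin, S. Schroll and Z. Wang, \emph{A complete derived invariant and silting theory for graded gentle algebras}, arXiv:2303.17474.

\bibitem[LP20]{LP20} Y. Lekili and A. Polishchuk, \emph{Derived equivalences of gentle algebras via Fukaya categories}, Math. Ann. 376 (2020), 187--225.

\bibitem[MP23]{MP23} K. Mousavand and C. Paquette, \emph{Geometric interactions between bricks and $\tau$-rigidity}, arXiv:2311.14863.

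\bibitem[OPS18]{OPS18} S. Opper, P.-G. Plamondon and S. Schroll, \emph{A geometric model for the derived category of gentle algebras}, arXiv:1801.09659.

\bibitem[PH92]{PH92} R. C. Penner with J. L. Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Stud. 125, Princeton University Press, 1992.

\bibitem[P19]{P19} P.-G. Plamondon, \emph{$\tau$-tilting finite gentle algebras are representation-finite}, Pacific J. Math. 302 (2019), 709--716.

\end{thebibliography}

\end{document}
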